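\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\Lb}{\underline{L}}
\newcommand{\Hb}{\bar H}
\newcommand{\les}{\lesssim}
\newcommand{\Lie}{\mathcal L}
\newcommand{\sz}[1]{\langle #1\rangle}
\newcommand{\nabb}{\mbox{$\nabla \mkern-13mu /$\,}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A single multiplier for quasilinear waves\\ in time dependent inhomogeneous media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of S. Yang's theorem on global existence and decay for quasilinear wave equations with null condition on $(\mathbb R^{3+1},g)$, where $g$ is $C^1$ close to the Minkowski metric and need not become stationary. The whole argument rests on one weighted energy inequality on the slices of constant time, which loses no derivatives. It replaces the hierarchy of estimates on null hypersurfaces and the pigeonhole iteration of the original proof, and it gives slightly better pointwise decay.
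\end{abstract}

\section{Introduction}

This paper concerns small solutions of the initial value problem
\begin{equation}\label{eq}
\begin{cases}
\Box_g\phi+g^{\mu\nu\gamma}\pa_\gamma\phi\,\pa_{\mu\nu}\phi=A^{\mu\nu}\pa_\mu\phi\,\pa_\nu\phi+F(\phi,\pa\phi),\\
\phi(0,x)=\phi_0(x),\quad \pa_t\phi(0,x)=\phi_1(x),
\end{cases}
\end{equation}
where $g$ is a given smooth Lorentzian metric on $\mathbb R^{3+1}$. The function $F$ is smooth and vanishes to third order at the origin. The constants $g^{\mu\nu\gamma}=g^{\nu\mu\gamma}$ and $A^{\mu\nu}=A^{\nu\mu}$ obey the null condition: the forms $g^{\mu\nu\gamma}\xi_\mu\xi_\nu\xi_\gamma$ and $A^{\mu\nu}\xi_\mu\xi_\nu$ vanish on the null covectors of the Minkowski metric $m=\mathrm{diag}(-1,1,1,1)$.

\bigskip

For $g=m$, global existence is due to D. Christodoulou \cite{Ch} and S. Klainerman \cite{Kl}. Klainerman's proof commutes the equation with vector fields that grow in $t$, and on a curved background this requires $\pa_tg$ to decay in time. S. Yang removed that requirement, first for semilinear equations and metrics flat outside a cylinder \cite{Y1}, and then for \eqref{eq} in \cite{Y}. He follows the method of Dafermos--Rodnianski \cite{DR}. An energy estimate, a local energy estimate and two $r^p$-weighted estimates are proved on a foliation by Minkowski cones. These cones need not be null for $g$, so each estimate carries boundary errors, and decay is extracted by an iterated pigeonhole argument.

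Among later works, J. Keir \cite{Ke} extended the $r^p$ method to the weak null condition, and Dafermos--Holzegel--Rodnianski--Taylor \cite{DHRT} treated stationary backgrounds with trapping. Closest in spirit to the present paper is the proof of Facci--Metcalfe \cite{FM}, which works on slices of constant time and combines local energy and $r^p$ estimates in the manner of Keel--Smith--Sogge \cite{KSS}. Like the recent proof of Zhang--Zhou \cite{ZZ}, it concerns quadratic equations on Minkowski space and does not give decay in time. Our aim is to obtain Yang's theorem, with all its decay estimates, from a single multiplier.

\bigskip

To state the result, let $r=|x|$, $\om=x/r$, $r_+=1+r$, $\pa=(\pa_t,\nabla)$ and
\[
L=\pa_t+\pa_r,\qquad \Lb=\pa_t-\pa_r,\qquad \pb_i=\pa_i+\om_i\pa_t,\qquad Z\in\{\pa_t,\ \Om_{ij}=x_i\pa_j-x_j\pa_i\}.
\]
The $\pb_i$ are the good derivatives: $|\pb f|^2=|Lf|^2+|\nabb f|^2$, where $\nabb$ is the angular gradient. We write $Z^k$ for a word of length $|k|$ in the fields $Z$. An upper index $u$ means contraction with $du=dt-dr$. Put
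\[
g^{\mu\nu}=m^{\mu\nu}+h^{\mu\nu},\qquad \Box_g=g^{\mu\nu}\pa_{\mu\nu}+N^\mu\pa_\mu .
\]
Thus $h^{uu}$ is $4h^{\Lb\Lb}$ in the notation of \cite{Y}. Fix $0<\al<\frac1{10}$ and $R>4$, and set
\[
\tau_+=1+\max\{t-r+R,0\},\qquad \Hb=r_+^{-1-2\al},\qquad H=\Hb+r_+^{-\frac12-2\al}\tau_+^{-\frac12-\frac\al2}.
\]
The smallness assumption of \cite{Y} is
\begin{equation}\label{small}
\begin{aligned}
&|h|+|\pa h|\le\delta_0\Hb, && r\le R,\\
&|\pa h|+|Z^kh|\le\delta_0H,\qquad |\pb h|+|\pa h^{uu}|+|Z^kh^{uu}|\le\delta_0\Hb, && r\ge R,\ |k|\le6 .
\end{aligned}
\end{equation}
The remaining coefficients of the commuted equations need only be bounded. For some constant $K$, of any size,
\begin{equation}\label{bounded}
\begin{aligned}
&|Z^kh|+|Z^kN|\le K, && r\le R,\ |k|\le 6,\\
&|Z^kN|\le KH,\qquad |Z^kN^u|\le K\Hb, && r\ge R,\ |k|\le6,\\
&|\nabla Z^kh|+|\nabla Z^kN|\le K, && r\le2,\ |k|\le2 .
\end{aligned}
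\end{equation}
The data are smooth and supported in $\{r\le R\}$. They lie in a fixed small ball of $C^2\times C^1$, depending only on the nonlinearity, so that \eqref{eq} is hyperbolic at $t=0$ and determines all time derivatives there. The initial energy and the energy flux are
\[
E_0=\sum_{|k|\le6}\int|\pa Z^k\phi(0,x)|^2dx,\qquad
E[f](\tau)=\int_{r\le R}|\pa f(\tau,x)|^2dx+\int_{S_\tau}|\pb f|^2r^2drd\om,
\]
where $S_\tau=\{t-r+R=\tau,\ r\ge R\}$.

\begin{thm}\label{main}
There is $\delta_m>0$, depending only on $\al$, with the following property. Let $g$ satisfy \eqref{small} with $\delta_0<\delta_m$, and \eqref{bounded}. Then there are $\ep_0,C>0$, depending on $\al$, $R$, $g$ and the nonlinearity, such that for $E_0<\ep_0$ the problem \eqref{eq} has a unique global smooth solution. It satisfies
\begin{itemize}
\item[(1)] Energy decay:
\[
E[Z^k\phi](\tau)\le CE_0(1+\tau)^{-1-\al},\qquad |k|\le5,\ \tau\ge0.
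\]
\item[(2)] Pointwise decay:
\begin{align*}
\sum_{|k|\le3}|Z^k\phi|&\le C\sqrt{E_0}\;r_+^{-\frac12}(1+|t-r+R|)^{-\frac12-\frac\al2},\\
\sum_{|k|\le3}|\pa Z^k\phi|+\sum_{|k|\le2}|\pa^2Z^k\phi|&\le C\sqrt{E_0}\;r_+^{-1}(1+|t-r+R|)^{-\frac12-\frac\al2},\\
\sum_{|k|\le3}|\pb Z^k\phi|+\sum_{|k|\le2}|\pb\pa Z^k\phi|&\le C\sqrt{E_0}\;r_+^{-1}(1+t+r)^{-\frac12-\frac\al2}.
\end{align*}
\end{itemize}
\end{thm}

\begin{remark}
This is Theorem 1 of \cite{Y}. There the last two estimates have one field $Z$ fewer and the weaker spatial rates $r_+^{-1+\ep}$ and $r_+^{-3/2+\ep}$. They are written with $\pa\Lb$ and $\pa\pb$, which differ from $\Lb\pa$ and $\pb\pa$ by $O(r^{-1})\pa$. The difference is harmless for $r\ge1$. For $r\le1$, where the frame is singular, what is bounded in \cite{Y}, as here, is the Cartesian Hessian.
\end{remark}

\begin{remark}
We have written out three points that are absent from the statement in \cite{Y} but on which its proof depends.
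\begin{itemize}
\item[(a)] The bounds \eqref{bounded} are used in Sections 6 and 7 of \cite{Y}, to estimate $H_2^k$, $[Z^k,N]\phi$ and their gradients near the axis. The conclusion itself involves such coefficients: for $\Box_g\phi=0$, part (2) bounds $(\pa_tN^\mu)\pa_\mu\phi$, while \eqref{small} leaves $\pa_t\pa_rh$ unrestricted.
\item[(b)] In \cite{Y} the solution is taken to vanish for $r>t+R$, and $g$ is not restricted there. When that is the case, our estimates use nothing there either. In general $S_0$ may be timelike for $g$, so we let the assumptions extend across $S_0$ and prove that $\phi=0$ for $r\ge t+R+1$.
\item[(c)] The formula for $E_0$ in \cite{Y} omits $\pa_tZ^k\phi$ for $|k|=6$. The energy estimates there start from these terms too, and the bootstrap presupposes that the data are small in $C^2\times C^1$.
\end{itemize}
\end{remark}

The idea of the proof is that growth in $t$, while harmful in a commutator, is harmless in a multiplier. A multiplier of size $t^p$ produces errors $t^p|\pa g||\pa f|^2$, and these are absorbed if it also produces a local energy term with the weight $t^p$. With $p=1+\al$, and with $u,v$ translates of $t-r$, $t+r$, the field
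\begin{equation}\label{X}
X=v^p\,(3+u^{-\al}-r_+^{-\al})\,L+u^p\,(1+u^{-\al}+r_+^{-\al})\,\Lb
\end{equation}
does so, and its energy already contains the decay rate $\tau^{-p}$.

The pieces of \eqref{X} are known. The field $v^pL+u^p\Lb$, acting on $rf$ and accompanied by a weighted Hardy inequality, is the fractional Morawetz multiplier of Lindblad--Sterbenz \cite{LS}. The term $r_+^{-\al}$ is a local energy weight going back to C. Morawetz \cite{Mo}, and $u^{-\al}$ is the ghost weight of S. Alinhac \cite{Al}. Metcalfe--Rhoads \cite{MR} combined ghost and $r^p$ weights, and J. Oliver \cite{Ol} and Oliver--Sterbenz \cite{OS} used multipliers growing in $t$ on radiating spacetimes. From \cite{Y} we borrow two ideas, though no results: the correction of $L$ by the metric in Section \ref{curved}, and the use of Schauder estimates near the axis.

\bigskip

Section 2 fixes the weights and the basic identity. Section 3 proves the linear estimate. Section 4 sets up the bootstrap and recovers second derivatives from a div--curl system. Sections 5 and 6 give the energy and pointwise bounds for $Z^k\phi$, and Section 7 completes the proof.

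\section{Preliminaries}

We write $\les$, $\sim$, $O(\cdot)$ and $C_\al$ for constants that depend only on $\al$. Constants $C$ may also depend on $R$, $g$ and the nonlinearity. Let
\[
p=1+\al,\qquad u=t-r+R+3,\qquad v=t+r+R+3,\qquad \la=(v/u)^{p/2},\qquad s=\frac{v}{ur_+}.
\]
We work on a slab $0\le t\le t_*$ with $t_*\ge R$, and no constant depends on $t_*$. The letter $f$ denotes a smooth function supported in $\{u\ge2\}$, and all pointwise inequalities refer to this set. Since $v=u+2r$, we have there
\begin{equation}\label{weights}
2r_+\le v\le ur_+,\qquad u^{-1}+r_+^{-1}\sim s\le1,\qquad 1\le\la\le v/u\le r_+,\qquad \la^2\le r_+^p\le\Hb^{-1}.
\end{equation}

A covector splits as $\xi=\xi_0\,du+\bar\xi_i\,dx^i$ with $\bar\xi_i=\xi_i+\om_i\xi_0$. For $\xi=df$ this gives $\bar\xi=\pb f$. For covectors $\xi$, vectors $V$ and symmetric tensors $q^{\mu\nu}$ put
\[
|\xi|_\la=|\xi|+\la|\bar\xi|,\qquad \sz V=\la^{-1}|V|+|V^u|,\qquad \sz q=\la^{-1}|q|+|q^{uu}|.
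\]
The quantity we estimate, and the norm we use, are
\[
|Df|=|\pa f|+\la|\pb f|+s|f|,\qquad
\|f\|^2=\sup_{0\le t\le t_*}\int u^pf^2dx+\int_0^{t_*}\!\!\int r_+^{-p}u^pf^2dxdt .
\]
Splitting each covector, or each derivative, as above gives
\begin{equation}\label{alg}
|V(\xi)|\les\sz V|\xi|_\la,\qquad |q(\xi,\eta)|\les\sz q|\xi|_\la|\eta|_\la,\qquad |q^{\mu\nu}\pa_{\mu\nu}f|\les\sz q|D\pa f| .
\end{equation}

The undifferentiated term in $|Df|$ is controlled by a Hardy inequality.

\begin{lem}\label{hardy}
Let $\psi=rf$, and let $\theta=1$ or $\theta=r_+^{-p}$. At each time,
\[
\int\theta u^p|Df|^2dx\les\int\theta\big(v^p|\pb\psi|^2+u^p|\Lb\psi|^2\big)drd\om .
\]
\end{lem}
\begin{proof}
The quantity $u+r\sim v$ does not depend on $r$, and $\theta$ is nonincreasing. Hence $z=\theta u^\al(u+r)/r$ satisfies
\[
-\pa_rz\ge\theta u^{\al-1}(u+r)(u+\al r)r^{-2}\ge\al z^2/(\theta u^p).
\]
Integrating $\pa_r(z\psi^2)$ over $r>0$ and using the Cauchy--Schwarz inequality, we get
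\[
\int\theta u^p(v/u)^2f^2dr\les\int\theta u^p|\pa_r\psi|^2dr.
\]
By \eqref{weights}, $r|Df|\les|\Lb\psi|+\la|\pb\psi|+(v/u)|f|$, and the lemma follows.
\end{proof}

Derivatives of tensors are taken on Cartesian components, and $\dv V=\pa_\mu V^\mu$. The product rule gives the multiplier identity
\begin{equation}\label{id}
\begin{split}
2\pa_\mu(q^{\mu\nu}\pa_\nu f)\,Vf&=\pa_\mu\big(2q^{\mu\nu}\pa_\nu f\,Vf-V^\mu q(df,df)\big)+\mathcal K(q,V),\\
\mathcal K(q,V)&=(Vq)(df,df)+(\dv V)\,q(df,df)-2q^{\mu\nu}\pa_\nu f\,(\pa_\mu V)f .
\end{split}
\end{equation}

\section{The Weighted Energy Estimate}

Consider $P=G^{\mu\nu}\pa_{\mu\nu}$ with $G=m+q$, where $q$ is smooth and symmetric and
\begin{equation}\label{adm}
\sz q+\sz{\pa_tq}+|\pb q|\le\delta\Hb,\qquad\text{and}\qquad |\Om q^{uu}|\le\delta\Hb\ \text{ for } r\ge R .
\end{equation}

\begin{prop}\label{linear}
If \eqref{adm} holds with $\delta$ small, depending only on $\al$, then
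\[
\|Df\|\le C_\al\|r_+^pPf\|+C\sup_{t\le R}\|\pa f(t)\|_{L^2}.
\]
\end{prop}

For $t\le R$ all weights are bounded in terms of $R$, so by the classical Hardy inequality this part of $\|Df\|$ is controlled by the last term. In the rest of the section $t\ge R$.

\subsection{The multiplier on Minkowski space}

Write \eqref{X} as $X=aL+b\Lb$, where
\[
a=v^p(\kappa+\beta),\qquad b=u^p(\kappa-\beta),\qquad \kappa=2+u^{-\al},\qquad\beta=1-r_+^{-\al}.
\]
Then $a\sim v^p$, $b\sim u^p$, and $a=b$ at $r=0$. Let $\psi=rf$ and
\[
M_0f=r^{-1}X\psi=Xf+\chi f,\qquad \chi=(a-b)/r .
\]
Multiply $r\Box f=-L\Lb\psi+r^{-2}\Delta_{\mathbb S^2}\psi$ by $-2X\psi$ and integrate in $drd\om$. The boundary terms at $r=0$ cancel, because $a=b$ and $L\psi=-\Lb\psi$ there. We obtain
\begin{equation}\label{flat}
\mathcal E'(t)+\mathcal B(t)=-2\int\Box f\,M_0f\,dx,
\end{equation}
where, with $c=2\chi-La-\Lb b$,
\begin{align*}
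\mathcal E&=\int\big(a|L\psi|^2+b|\Lb\psi|^2+(a+b)|\nabb\psi|^2\big)drd\om,\\
\mathcal B&=\int\big(-(\Lb a)|L\psi|^2-(Lb)|\Lb\psi|^2+c|\nabb\psi|^2\big)drd\om .
\end{align*}
The coefficients of $\mathcal B$ are $-\Lb a=\al v^p(2u^{-p}+r_+^{-p})$, $-Lb=\al u^pr_+^{-p}$ and
\[
c=2\kappa\Big(\frac{v^p-u^p}r-p(v^\al+u^\al)\Big)+2\al+\Big(\frac{2\beta}r-\beta'\Big)(v^p+u^p)-2p\beta(v^\al-u^\al).
\]
The first bracket is nonnegative, by the trapezoid rule for the concave function $y^\al$ on $[u,v]$. Concavity also gives $\beta\ge\al r/r_+$, and so $r\beta'\le\beta(1-\beta)$. Since $u/v\ge1/r_+$, we have $2r(v^\al-u^\al)\le\beta v^p$. Therefore
\[
c\ge\frac{v^p}r\big(\beta+\beta^2-p\beta^2\big)=\frac{v^p\beta}{r}(1-\al\beta)\ge\al(1-\al)\frac{v^p}{r_+}.
\]
Moreover $(ur_+)^{-p}|X\psi|^2\les v^ps^p|L\psi|^2+u^pr_+^{-p}|\Lb\psi|^2$, and $s^p\les u^{-p}+r_+^{-p}$. With Lemma \ref{hardy} we conclude that
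\begin{equation}\label{coercive}
\int u^p|Df|^2dx\les\mathcal E,\qquad \int r_+^{-p}\big(u^p|Df|^2+u^{-p}|M_0f|^2\big)dx\les\mathcal B .
\end{equation}

We also record the bounds
\begin{equation}\label{crude}
|\pa a|+|\pa b|+r_+(|\chi|+|\pa\chi|)\les v^p,\qquad |M_0f|\les\la u^p|Df| .
\end{equation}
For $r\le1$ the bounds on $\chi$ follow from
\[
\chi=p\kappa\int_{-1}^1(t+R+3+yr)^\al dy+\al(u^p+v^p)\int_0^1(1+yr)^{-p}dy,
\]
and the bound on $M_0f$ uses $r_+^{-1}\le s/\la$.

\subsection{The multiplier on a curved background}\label{curved}

Define $Y=\frac12q^{uu}\pa_t+q^{ui}\pb_i$ and $\hat L=L-Y$. These fields are chosen so that
\begin{equation}\label{split}
q(\xi,\xi)=2\xi_0Y(\xi)+q^{ij}\bar\xi_i\bar\xi_j,\qquad G(\xi,\xi)=-2\xi_0\hat L(\xi)+G^{ij}\bar\xi_i\bar\xi_j .
\end{equation}
Up to a small multiple of $L$, the field $\hat L$ is the one used in \cite[Section 3.2]{Y}. Put $w=a-b=r\chi$, so that $X=wL+2b\pa_t$. We replace $L$ by $\hat L$ in this expression, that is, we use the multiplier
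\[
Mf=M_0f-wYf .
\]
Since $w$ vanishes on the axis, $X$, $\chi$ and $wY$ are locally Lipschitz, and no cutoff is needed. Let $\tilde Pf=\pa_\mu(G^{\mu\nu}\pa_\nu f)$. Combining \eqref{flat} with \eqref{id} for the pairs $(q,X)$ and $(G,wY)$ gives
\begin{equation}\label{full}
\frac d{dt}\Big(\mathcal E-\int J\,dx\Big)+\mathcal B=\int\big(\mathrm{Err}-2\tilde Pf\,Mf\big)dx,
\end{equation}
where
\begin{align*}
J&=2q(dt,df)M_0f-X^0q(df,df)-2G(dt,df)\,wYf+wY^0G(df,df),\\
\mathrm{Err}&=\mathcal K(q,X)-2q(df,d(\chi f))-\mathcal K(G,wY).
\end{align*}
We have $\sz Y\les\delta\Hb$, $\sz G\les\la^{-1}$, $|X|+|w|\les\la^2u^p$ and $\la^2\Hb\le1$. Also $\pa_\mu q^{\mu\nu}=\pa_tq^{u\nu}+\pb_iq^{i\nu}$. Hence \eqref{alg} and \eqref{crude} give
\begin{equation}\label{easy}
|J|\les\delta u^p|Df|^2,\qquad |wYf|\les\delta u^p|Df|,\qquad |\tilde Pf-Pf|\les\delta\Hb|Df| .
\end{equation}

\begin{lem}\label{error}
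Let $\mathcal M=|M_0f|+r_+^\al u^p|Df|$. Then $|\mathrm{Err}|\les\delta\Hb|Df|\,\mathcal M$.
\end{lem}
\begin{proof}
Where $r\le u$ no structure is needed. There $u\sim v$ and $|q|+|\pa q|\les\delta\Hb$. From $X=(a+b)\pa_t+\chi x^i\pa_i$, $|\pa Y|\les\delta\Hb r_+/r$ and \eqref{crude} we get
\[
|X|+|\pa X|\les u^p,\qquad |wY|+|\pa(wY)|\les\delta\Hb u^p,\qquad |\pa(\chi f)|\les u^p|Df| .
\]
So $|\mathrm{Err}|\les\delta\Hb u^p|Df|^2$.

Now let $r\ge u$. Then $r\sim v$ and $v^p\Hb\les1$, and $r\ge R$ because $t\ge R$. Differentiating $a$ and $b$, and using $\dv X=La+\Lb b+2\chi$, we find
\begin{equation}\label{coef}
|dw|_\la\les v^p,\qquad |Lw|+|db|_\la+|\chi|+|d\chi|_\la+|\dv X|\les v^\al .
\end{equation}
From $|f|\les u|Df|$, the identity $aLf=M_0f-b\Lb f-\chi f$ and \eqref{split} we obtain
\begin{equation}\label{good}
v^\al|f|+v^p|Lf|+v^p|\hat Lf|\les\mathcal M,\qquad v^p|\pb f|^2+v^p|G(df,df)|\les|Df|\,\mathcal M .
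\end{equation}
Since $X-wY=w\hat L+2b\pa_t$, expanding the definition gives
\begin{equation}\label{expand}
\begin{split}
\mathrm{Err}=wI&+2b(\pa_tq)(df,df)+(\dv X-2\chi)\,q(df,df)-2q(df,\eta)\\
&-\dv(wY)\,G(df,df)+2G(df,dw)\,Yf,
\end{split}
\end{equation}
where
\[
I=(\hat Lq)(df,df)+2G^{\mu\nu}\pa_\nu f\,(\pa_\mu Y)f,\qquad
\eta=Lf\,dw+2\pa_tf\,db+\chi\nabb f+f\,d\chi .
\]
The five terms after $wI$ obey the claimed bound, by \eqref{alg}, \eqref{coef}, \eqref{good} and
\begin{gather*}
|\eta|_\la\les\mathcal M,\qquad
|\dv(wY)|=\big|Yw+w\big(\tfrac12\pa_tq^{uu}+\pb_iq^{ui}\big)\big|\les\delta\Hb v^p,\\
|G(df,dw)|\le|Lf\,\Lb w|+|\Lb f\,Lw|+|q(df,dw)|\les\mathcal M .
\end{gather*}
Here we used $|\pb q^{ui}|\les|\pb q|+|q|/r\les\delta\Hb$.

The term $I$ contains the only cancellation. Apply $\hat L$ to the first identity of \eqref{split} with $\xi$ fixed, and polarize the second. This gives
\begin{align*}
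(\hat Lq)(df,df)&=2\pa_tf\,(\hat LY)f+(\hat Lq^{ij})\pb_if\,\pb_jf+2q^{ij}(\hat L\om_i)\pa_tf\,\pb_jf,\\
2G^{\mu\nu}\pa_\nu f\,(\pa_\mu Y)f&=-2\pa_tf\,(\hat LY)f-2\hat Lf\,(\pa_tY)f+2G^{ij}\pb_jf\,(\pb_iY)f .
\end{align*}
The first terms on the right cancel. For the others, \eqref{adm} gives
\[
|\hat Lq|\les\delta\Hb,\qquad |q||\hat L\om|\les\delta\Hb\la/r,\qquad |(\pa_tY)f|\les\delta\Hb|Df|,
\]
and, using the bound on $\Om q^{uu}$,
\begin{align*}
(\pb_iY)f&=\tfrac12(\pb_iq^{uu})\pa_tf+(\pb_iq^{uj})\pb_jf+q^{uj}(\pa_i\om_j)\pa_tf\\
&=\tfrac12\om_i(Lq)^{uu}\pa_tf+O\big(\delta\Hb(|\pb f|+\la r^{-1}|\pa f|)\big).
\end{align*}
Since $G^{ij}\om_i\pb_jf=Lf+O(\Hb|Df|)$ and $\la|\pb f|\le|Df|$, it follows that
\[
|I|\les\delta\Hb\big(|\pb f|^2+r^{-1}|Df|^2+|Df|(|Lf|+|\hat Lf|)\big).
\]
By \eqref{good}, $|wI|\les\delta\Hb|Df|\,\mathcal M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
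Since $r_+^\al\Hb=r_+^{-p}$, Lemma \ref{error}, \eqref{coercive} and \eqref{easy} show that $\int|J|dx\les\delta\mathcal E$ and that the right side of \eqref{full} is
\[
\les\delta\mathcal B+\mathcal B^{\frac12}\Big(\int r_+^pu^p|Pf|^2dx\Big)^{\frac12}.
\]
Integrate \eqref{full} from $t=R$ and absorb the terms containing $\delta$. We get
\[
\sup_{R\le t\le t_*}\mathcal E+\int_R^{t_*}\mathcal B\,dt\les\mathcal E(R)+\|r_+^pPf\|^2 .
\]
As $\mathcal E(R)\le C\|\pa f(R)\|^2_{L^2}$, the proposition follows from \eqref{coercive}.
\end{proof}

\section{The Bootstrap Assumption}

From now on $\phi$ solves \eqref{eq}, and $P=G^{\mu\nu}\pa_{\mu\nu}$ is its principal part:
\[
G=m+q,\qquad q=h+Q,\qquad Q^{\mu\nu}=g^{\mu\nu\gamma}\pa_\gamma\phi,\qquad P\phi=-N\phi+A(d\phi,d\phi)+F .
\]
We use the classical local theory (see \cite[Chapter VI]{Ho}) in the following form. There is a unique smooth local solution, and it continues as long as $|\phi|+|\pa\phi|$ stays small and $|\pa^2\phi|$ stays bounded. Data small enough in $H^7\times H^6$ give a solution on any prescribed finite time interval, and its derivatives of order at most $7$ are bounded in $L^2$ by a multiple of the norm of the data. Finally, since $G=g$ where $\phi$ vanishes identically, the support of $\phi$ lies in the causal future, for $g$, of the support of the data.

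To locate the support, let $u_*=u-2-r_+^{-\al}$, which is positive for $r\le R$. For $r\ge R$ and small $\delta_0$,
\[
g^{\mu\nu}\pa_\mu u_*\pa_\nu u_*=-1+(1-\al r_+^{-p})^2+O\big(|h^{uu}|+r_+^{-p}|h|\big)\le-(\al-C_\al\delta_0)r_+^{-p}<0 .
\]
So $u_*$ increases along future causal curves in $\{r\ge R\}$, and $\phi$ is supported in $\{u\ge2\}$.

Next, for small $E_0$,
\begin{equation}\label{start}
\sum_{j\le7}\|\pa^j\phi(t)\|_{L^2}\le C\sqrt{E_0},\qquad 0\le t\le R .
\end{equation}
By the local theory it suffices to check this at $t=0$. It is clear for $j\le1$. Assume it for $j\le n$, where $1\le n\le6$. By the equation, $P\pa^{n-1}\phi$ is a sum of products of derivatives of $\phi$ of order at most $n$, with bounded coefficients. Factors of order at most two are bounded. A product has at most two other factors, and if it has two, both have order less than $n$ and are controlled in $H^1\subset L^4$. So $\|P\pa^{n-1}\phi\|_{L^2}\le C\sqrt{E_0}$. As $G^{ij}$ is close to the identity,
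\[
\|\nabla^2\pa^{n-1}\phi\|_{L^2}\le C\sqrt{E_0}+C\|\pa\pa_t\pa^{n-1}\phi\|_{L^2}.
\]
Repeated use of this inequality reduces every derivative of order $n+1$ to $\pa\pa_t^n\phi$, which $E_0$ controls. This proves \eqref{start}.

\bigskip

Put $\Phi_{-1}=0$ and
\[
\Phi_n=\sum_{|k|\le n}|DZ^k\phi|+\sum_{|k|\le n-1}|D\pa Z^k\phi| .
\]
Our bootstrap assumption is that, for a small $\ep>0$ to be fixed,
\begin{equation}\label{boot}
\Phi_3+s^{\frac12}\sum_{|k|\le3}|Z^k\phi|\le\ep\,r_+^{-1}u^{-p/2},\qquad 0\le t\le t_* .
\end{equation}
In particular $\la^{-1}\Phi_3\le\ep r_+^{-1}v^{-p/2}\le\ep\Hb$.

Let $\Lie^l$ be the iterated Lie derivative along the word $Z^l$. The fields $Z$ have affine coefficients, so $\Lie_Z$ differs from $Z$ by a constant linear map of the components. Also $\Lie_Zdu=0$, so $\Lie_Z$ commutes with contraction by $du$. The null condition says that $g^{uuu}=A^{uu}=0$, and it is therefore inherited by Lie derivatives. Since $H\les\la\Hb$, we obtain from \eqref{small} and \eqref{bounded} that
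\begin{equation}\label{lie}
\sz{\Lie^lh}+\sz{\Lie^lN}\le C\Hb,\qquad \sz{\Lie^lA}\le C\la^{-1},\qquad \sz{\Lie^lQ}\le C\la^{-1}\Phi_{|l|},\qquad |l|\le6 .
\end{equation}
By \eqref{small} alone, $h$ satisfies \eqref{adm} with $\delta=C_\al\delta_0$. By \eqref{lie} and $|\pb Q|\le C\la^{-1}\Phi_1$, the tensor $Q$ satisfies it with $\delta=C\ep$. Hence Proposition \ref{linear} applies to $P$ when $\delta_0$ and $\ep$ are small.

We also have
\begin{equation}\label{Nsmall}
|Nf|\les\delta_0\Hb|Df| .
\end{equation}
Indeed $Nf=(\pa_\mu h^{\mu\nu})\pa_\nu f+(m+h)(d\ell,df)$ with $\ell=\frac12\log|\det g_{\mu\nu}|$. The first term is bounded as in \eqref{easy}. For the second, use $\sz{m+h}\les\la^{-1}$ and $|d\ell|_\la\les\delta_0\la\Hb$.

The assumptions do not allow us to commute with $\nabla$. The next lemma recovers the missing derivatives.

\begin{lem}\label{second}
If \eqref{adm} holds with $\delta$ small, depending only on $\al$, then
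\begin{align}
\|D\pa f\|&\les\|D\pa_tf\|+\|Df\|+\|r_+^pPf\|,\label{ell}\\
|D\pa f|&\les\textstyle\sum_{|k|\le1}|DZ^kf|+r_+^p|Pf|\qquad\text{for } r\ge1.\label{ellpt}
\end{align}
\end{lem}
\begin{proof}
Let $V=\nabla f+r_+^{-1}x\,\pa_tf$, a version of $\pb f$ that is regular on the axis. Let $\mathcal R=|D\pa_tf|+|Df|$. Since $|x/r_+-\om|+|\nabla(x/r_+)|\les\la^{-1}$, we have $\pa_jV_i=\pb_i\pa_jf+O(\mathcal R/\la)$. The identities
\[
\pb_i\pa_if=\Box f+L\pa_tf,\qquad \pb_i\pa_jf-\pb_j\pa_if=(\om_i\pb_j-\om_j\pb_i)\pa_tf,\qquad \pa_i\pa_jf=\pb_i\pa_jf-\om_i\pa_j\pa_tf
\]
then show that
\[
\la\big(|V|+|\dv V|+|\curl V|\big)\les\la|\Box f|+\mathcal R,\qquad |D\pa f|\les\la|\nabla V|+\mathcal R .
\]
Apply $\int|\nabla W|^2=\int(|\dv W|^2+|\curl W|^2)$ at each time to $W=v^{p/2}V$ and to $W=(v/r_+)^{p/2}V$. Both weights have bounded logarithmic gradient, so we get \eqref{ell} with $\la\Box f$ in place of $r_+^pPf$. For $r\ge1$, $\dv V$ and $\curl V$ determine $\pa_rV$ up to angular derivatives, so
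\[
|\nabla V|\les|\dv V|+|\curl V|+r^{-1}|\Om V|.
\]
This gives \eqref{ellpt} with the same replacement. Finally $\la|\Box f|\le r_+^p|Pf|+C_\al\delta|D\pa f|$ by \eqref{alg}, and the last term is absorbed.
\end{proof}

\section{Weighted Energy Estimates for $Z^k\phi$}

\begin{prop}\label{energy}
Assume \eqref{boot}. If $\delta_0$ is small depending only on $\al$, and $\ep$ is small enough, then $\|\Phi_6\|\le C\sqrt{E_0}$, with $C$ independent of $\ep$.
\end{prop}
\begin{proof}
Let $|k|=n\le6$. The Leibniz rule gives
\begin{equation}\label{comm}
PZ^k\phi=-\sum_{|j|\ge1}(\Lie^jq)^{\mu\nu}\pa_{\mu\nu}Z^l\phi-\sum(\Lie^jN)Z^l\phi+Z^k\big(A(d\phi,d\phi)+F\big),
\end{equation}
where the sums run over the splittings of $Z^k$ into complementary subwords $Z^j$, $Z^l$.

By \eqref{alg} and \eqref{lie}, each term coming from $Q$ or $A$ is at most $C\la^{-1}\Phi_{n_1}\Phi_{n_2}$, with $n_1,n_2\le n$ and $n_1+n_2\le7$. One index is at most $3$, so the term is at most $C\ep\Hb\Phi_n$.

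For the cubic term let $\Psi_n=\sum_{|l|\le n}(|Z^l\phi|+|\pa Z^l\phi|)\le s^{-1}\Phi_n$. In each term of $Z^kF$ at most one factor carries more than three fields $Z$. By \eqref{boot} and $s^{-2}\les u^pr_+^{2-p}$,
\[
|Z^kF|\le C\Psi_3^2\Psi_n\le C\ep^2s^{-2}r_+^{-2}u^{-p}\Phi_n\le C\ep^2r_+^{-p}\Phi_n .
\]

The linear terms are at most $C\Hb\Phi_{n-1}$, except for $NZ^k\phi$ and those in which exactly one field falls on $h$. Using \eqref{Nsmall} and $\sz{\pa_th}\les\delta_0\Hb$, we arrive at
\begin{equation}\label{source}
r_+^p|PZ^k\phi|\le C_\al\delta_0\Big(|DZ^k\phi|+{\sum}'|D\pa Z^l\phi|\Big)+C{\sum}''|D\pa Z^l\phi|+C\Phi_{n-1}+C\ep\Phi_n .
\end{equation}
In $\sum'$ the word $Z^l$ is $Z^k$ with one $\pa_t$ deleted, and in $\sum''$ it is $Z^k$ with one rotation deleted. In particular
\begin{equation}\label{rough}
r_+^p|PZ^k\phi|\le C\Phi_{|k|},\qquad |k|\le6,
\end{equation}
and so, by \eqref{ell},
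\begin{equation}\label{trade}
\|D\pa Z^l\phi\|\le C_\al\|D\pa_tZ^l\phi\|+C\|\Phi_{|l|}\|,\qquad |l|\le5 .
\end{equation}
By induction this gives $\|\Phi_n\|\le C\sum_{|l|\le n}\|DZ^l\phi\|$.

Write $l\prec k$ if $Z^l$ is shorter than $Z^k$, or has the same length and fewer rotations. In $\sum'$ we have $\pa_tZ^l=Z^k$, while in $\sum''$ the word $\pa_tZ^l$ precedes $Z^k$. So Proposition \ref{linear}, with \eqref{start}, \eqref{source} and \eqref{trade}, yields
\[
\|DZ^k\phi\|\le C_\al\delta_0\|DZ^k\phi\|+C\sum_{l\prec k}\|DZ^l\phi\|+C\sqrt{E_0}+C\ep\|\Phi_6\| .
\]
All these norms are finite, since $\phi$ is smooth with compact support in the slab. Choose $\delta_0$ so that $C_\al\delta_0\le\frac12$. This is the last restriction on $\delta_0$, and like the earlier ones it involves only $\al$. Induction along $\prec$ gives $\|\Phi_6\|\le C\sqrt{E_0}+C\ep\|\Phi_6\|$, and we take $C\ep\le\frac12$.
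\end{proof}

\section{Pointwise Estimates}

\begin{prop}\label{pointwise}
Under the assumptions of Proposition \ref{energy}, the estimate \eqref{boot} holds with $C\sqrt{E_0}$ in place of $\ep$.
\end{prop}
\begin{proof}
Fix $t$, and first let $r\ge1$. The Sobolev inequality on $\mathbb S^2$ and integration in $r$ give, for compactly supported $U$,
\[
r^2|U(r\om)|^2\les\sum_{|j|\le2}\int_{|x|\ge r}|\Om^jU|\,|\pa_r\Om^jU|\,dx .
\]
Take $U=u^{p/2}\pa f$, $v^{p/2}\pb f$ and $u^{p/2}s^{1/2}f$. The three weights are radial, with logarithmic derivatives $O(s)$. The commutators $[\Om,\pa]$ and $[\Om,\pb]$ are constant combinations of $\pa$ and of $\pb$ respectively, and $\pa_r\pb_if=\om_j\pb_i\pa_jf$. Hence
\[
r^2u^p\big(|Df|^2+sf^2\big)\les\sum_{|j|\le2}\big(\|D\Om^jf\|^2+\|D\pa\Om^jf\|^2\big).
\]
For $f=Z^k\phi$ with $|k|\le3$, the right side is at most $CE_0$ by Proposition \ref{energy}. The terms $|D\pa Z^k\phi|$ with $|k|\le2$ are then bounded by \eqref{ellpt}, \eqref{rough} and induction on $|k|$.

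Now consider $r\le1$. On the ball $\{r\le2\}$ we have $\la\sim s\sim1$ and $u\sim t+R$. Call a function \emph{controlled} in a norm if that norm is at most $C\sqrt{E_0}(t+R)^{-p/2}$. By Proposition \ref{energy}, $Z^k\phi$ and $\pa Z^k\phi$ are controlled in $H^1\subset L^6$ on this ball for $|k|\le5$. We view the equation as
\begin{equation}\label{elleq}
G^{ij}\pa_{ij}Z^k\phi=PZ^k\phi-(G^{00}\pa_t+2G^{0i}\pa_i)\pa_tZ^k\phi .
\end{equation}
The coefficients $G^{\mu\nu}$ are bounded in $C^1$, and $G^{ij}$ is uniformly elliptic. For concentric balls $B'\Subset B$, the interior estimates \cite[Theorems 9.11 and 6.2]{GT} state that
\[
\|\nabla^2U\|_{\mathcal X(B')}\le C\big(\|G^{ij}\pa_{ij}U\|_{\mathcal X(B)}+\|U\|_{\mathcal X(B)}\big),\qquad \mathcal X=L^6\ \text{ or }\ C^{1/2}.
\]
By \eqref{comm}, $PZ^k\phi$ contains second derivatives of $Z^l\phi$ only for $|l|<|k|$. We can therefore argue by induction on $|k|$, on a fixed finite sequence of shrinking balls of radius greater than $1$.

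With $\mathcal X=L^6$ and \eqref{rough}, we find that $\pa^2Z^k\phi$ is controlled in $L^6$ for $|k|\le3$. By Morrey's inequality, $Z^k\phi$ and $\pa Z^k\phi$ are controlled in $C^{1/2}$ for $|k|\le3$. For $|k|\le2$ this controls the last term of \eqref{elleq} in $C^{1/2}$, and the coefficients $\Lie^jh$, $\Lie^jN$ in \eqref{comm} are bounded in $C^1$ by \eqref{bounded}. Since $C^{1/2}$ is an algebra, the same induction with $\mathcal X=C^{1/2}$ controls $\pa^2Z^k\phi$ for $|k|\le2$. This is the required bound for $r\le1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $\delta_m$ and $\ep$ as above. For small $E_0$, \eqref{start} and the Sobolev inequality give \eqref{boot} with $\ep/2$ on $[0,R]$. If $C\sqrt{E_0}\le\ep/2$, Proposition \ref{pointwise} improves $\ep$ to $\ep/2$ on every slab on which \eqref{boot} holds. By continuity, \eqref{boot} holds as long as the solution exists. It keeps $\phi$ small in $C^2$, so the solution is global, and Propositions \ref{energy} and \ref{pointwise} hold for every $t_*$.

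Part (2) follows from Proposition \ref{pointwise}, because on the support of $\phi$
\[
u\ge1+|t-r+R|,\qquad s\ge r_+^{-1},\qquad \la u^{p/2}=v^{p/2}.
\]

For part (1), let $f=Z^k\phi$ with $|k|\le5$. By \eqref{rough} and \eqref{alg}, $r_+^p|\Box f|\le C\Phi_6$. Apply the usual energy identity of Minkowski space in the region $\mathcal D=\{\tau\le t\le t_*,\ r\le R+t-\tau\}$:
\[
\int_{r\le R}|\pa f(\tau,x)|^2dx+\int_{S_\tau\cap\{t\le t_*\}}|\pb f|^2r^2drd\om
=\int_{\mathcal D\cap\{t=t_*\}}|\pa f|^2dx+2\iint_{\mathcal D}\Box f\,\pa_tf\,dxdt .
\]
In $\mathcal D$ we have $u\ge1+\tau$, so the right side is at most
\[
C(1+\tau)^{-p}\|\Phi_6\|^2\le CE_0(1+\tau)^{-1-\al}.
\]
Letting $t_*\to\infty$ proves (1). \qed

\end{document}
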